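\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boussinesq equations near Couette flow]{A short proof of the stability of Couette flow for the 2D Boussinesq equations in an infinite channel}
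\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Boussinesq equations near Couette flow in $\R\times[-1,1]$ with Navier-slip walls. Chen, Jin, Li and Miao recently obtained asymptotic stability for vorticity perturbations of size $\nu^{1/3}$ and temperature perturbations of size $\nu^{2/3}|\ln\nu|^{-4}$. We give a short, self-contained proof of their theorem, which also removes the logarithm. For short times we use the maximum principle for the temperature. For long times we apply one Fourier multiplier to the solution cut off near the walls. This yields enhanced dissipation, inviscid damping and the control of echoes together, with no further decomposition of the time axis.
\end{abstract}
\maketitle

\section{Introduction}

The Boussinesq equations describe a viscous fluid driven by buoyancy. We study them in the channel $\R\times[-1,1]$, with viscosity and thermal diffusivity both equal to $\nu$:
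\begin{equation*}
\begin{cases}
\pa_tV-\nu\Delta V+V\cdot\na V+\na\Pi=\Theta\,(0,1)^T,\qquad \dv V=0,\\
\pa_t\Theta-\nu\Delta\Theta+V\cdot\na\Theta=0.
\end{cases}
\end{equation*}
Couette flow $(y,0)$ with a constant temperature $\bar\Theta$ is a steady state. Put $u=V-(y,0)$ and $\theta=\Theta-\bar\Theta$, and impose $u^{(2)}=\pa_yu^{(1)}=\theta=0$ on the walls. In terms of the vorticity $\om=\pa_yu^{(1)}-\pa_xu^{(2)}$ and the Dirichlet inverse $\Delta^{-1}$, the problem is
\begin{equation}\label{sys}
\begin{cases}
\pa_t\om-\nu\Delta\om+y\pa_x\om+u\cdot\na\om=-\pa_x\theta,\\
\pa_t\theta-\nu\Delta\theta+y\pa_x\theta+u\cdot\na\theta=0,\\
u=(\pa_y,-\pa_x)\Delta^{-1}\om,\qquad \om|_{y=\pm1}=\theta|_{y=\pm1}=0,\\
(\om,\theta)|_{t=0}=(\om^{in},\theta^{in}).
\end{cases}
\end{equation}
The boundary conditions are understood to hold for the data as well.

The transition threshold problem asks how large the data may be, in powers of $\nu$, if the flow is to remain stable; see \cite{BGM}. For the Navier--Stokes equations, stability for vorticity of size $\nu^{1/3}$ was proved on $\mathbb T\times\R$ in \cite{MZ,WZ1}. With Navier-slip walls it was proved on $\mathbb T\times[-1,1]$ in \cite{WZ2} and on $\R\times[-1,1]$ in \cite{CLM}. For the Boussinesq equations on $\mathbb T\times\R$, the works \cite{DWZ,ZZ,NZ} led to the sizes $(\nu^{1/3},\nu^{2/3})$ for $(\om^{in},\theta^{in})$, and the sizes $(\nu^{1/3+},\nu^{2/3+})$ were reached on $\R^2$ in \cite{CWY}. Channels with non-slip walls are treated in \cite{MZZ,LWZ}.

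Two recent papers concern \eqref{sys} itself. Zhang, Zhong and Zi \cite{ZZZ} prove stability for the sizes $(\nu^{1/3},\nu^{5/6})$, and also discuss improvements of the second exponent. Chen, Jin, Li and Miao \cite{CJLM} reach $(\nu^{1/3},\nu^{2/3}|\ln\nu|^{-4})$. Their argument combines a system of seven energy estimates for short times, a two-level frequency-dependent decomposition of the remaining time axis, and linear estimates from \cite{CLWZ,CLM}. Our purpose is to prove their theorem by a shorter route, which uses only textbook facts about the heat equation and Sobolev spaces.

As in \cite{CJLM}, let $\cM$ and $\cM_1$ be the Fourier multipliers in $x$ with symbols
\[
\cM(k)=|k|^{\frac12}+|k|,\qquad \cM_1(k)=|k|^{\frac23}\chi(k)+1-\chi(k),
\]
where $0\le\chi\le1$ is a cut-off equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. Set $\cD=1+\nu^{1/3}t\cM_1$.

\begin{theorem}\label{main}
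There are absolute constants $c,C>0$ with the following property. Let $0<\nu\le1$, and let the data in \eqref{sys} satisfy
\begin{align*}
E_0&:=\|\om^{in}\|_{H^2_xH^2_y}+\|\om^{in}\|_{L^1_xH^2_y}\le c\nu^{\frac13},\\
F_0&:=\|\theta^{in}\|_{H^3_xH^2_y}+\||\pa_x|^{\frac13}\theta^{in}\|_{L^1_xH^2_y}\le c\nu^{\frac23}.
\end{align*}
Then the solution is global, and for every $s\in[0,\frac18]$,
\[
\|\cD^s\om\|_{L^\infty L^2}+\|\cD^s\cM\na\Delta^{-1}\om\|_{L^2L^2}\le C\nu^{\frac13},\qquad
\|\cD^s\theta\|_{L^\infty L^2}\le CF_0 .
\]
\end{theorem}

\begin{remark}
Taking $F_0\le c\nu^{2/3}|\ln\nu|^{-4}$ and $s\in[0,\frac1{16}]$ gives all the conclusions of \cite[Theorem 1.1]{CJLM} for $\nu\le e^{-1}$. After decreasing $c$, the same holds for $\nu\le\nu_0$ with any fixed $\nu_0<1$.

That theorem is stated for $\nu\in(0,1)$, but it has to be read in this way, because $|\ln\nu|^{-4}$ admits arbitrarily large temperatures as $\nu\to1$. Indeed, take $\om^{in}=0$ and $\theta^{in}=N\theta_0$ with $0\neq\theta_0\in C_c^\infty(\R\times(-1,1))$, and suppose that $\|\om\|_{L^\infty L^2}\le C$. Testing the second equation with $\pa_x^2\theta_0$ and the first with $\pa_x\theta_0$ gives $\jb{\om(t),\pa_x\theta_0}=-Nt\|\pa_x\theta_0\|_{L^2}^2+O(Nt^2+t)$. This is impossible for a small fixed $t$ and large $N$.
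\end{remark}

\noindent\textbf{Main ideas and outline.} Write $\ka=\nu^{1/3}$ and $\e=c$. We first divide the temperature by $\beta=F_0/(\e\ka)$; if $F_0=0$ we just take $\beta=0$. From now on, therefore,
\begin{equation}\label{norm}
\text{the buoyancy term is }-\beta\pa_x\theta,\qquad 0\le\beta\le\ka,\qquad E_0\le\e\ka,\quad F_0\le\e\ka,
\end{equation}
and it suffices to bound each of the three norms in Theorem \ref{main} by $C\e\ka$.

We follow the quasi-linear scheme of \cite{WZ2,CLM,CJLM}, including the change of method at the time $T_0=\nu^{-1/6}$. Let $\Gamma=\pa_y+t\pa_x$. The approximate solution has the initial and boundary values of \eqref{sys} and solves
\begin{equation}\label{L}\tag{L}
\begin{cases}
\pa_t\om_L-\nu\Delta\om_L+y\pa_x\om_L+\beta\pa_x\theta_L=2\nu t\pa_x\Gamma\om_L,\\
\pa_t\theta_L-\nu\Delta\theta_L+y\pa_x\theta_L=2\nu t\pa_x\Gamma\theta_L .
\end{cases}
\end{equation}
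Its velocity is $u_L=(\pa_y,-\pa_x)\Delta^{-1}\om_L$. Define the errors by
\[
w=e^{\nu t}(\om-\om_L),\quad \vt=e^{\nu t}(\theta-\theta_L),\quad \psi=\Delta^{-1}w,\quad v=(\pa_y\psi,-\pa_x\psi),
\]
so that $u=u_L+e^{-\nu t}v$. They vanish initially and on the walls. With $\cL=\pa_t+y\pa_x-\nu\Delta-\nu$ they satisfy
\begin{equation}\label{E}\tag{E}
\begin{cases}
\cL w+u\cdot\na w+v\cdot\na\om_L+R_\om+\beta\pa_x\vt=0,\\
\cL\vt+u\cdot\na\vt+v\cdot\na\theta_L+R_\theta=0,
\end{cases}
\end{equation}
where
\[
R_\om=e^{\nu t}(2\nu t\pa_x\Gamma\om_L+u_L\cdot\na\om_L),\qquad
R_\theta=e^{\nu t}(2\nu t\pa_x\Gamma\theta_L+u_L\cdot\na\theta_L).
\]

\smallskip\noindent\textbf{\emph{Short-time regime}} (Section \ref{s:short}). Differentiating the temperature equation in $x$ produces $\dv(\vt\,\pa_xu)$, so an $L^\infty$ bound for $\vt$ is needed. In \cite{CJLM} it comes from Sobolev embedding, which brings in four more norms. We take it from the maximum principle. This is possible because \eqref{L}, unlike the linear system in \cite{CJLM}, keeps the vertical diffusion of the profile. The remainder $R_\theta$ then contains only one vertical derivative and is bounded (Section \ref{s:lin}).

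\smallskip\noindent\textbf{\emph{Long-time regime}} (Sections \ref{s:pre} and \ref{s:long}). The critical term is the reaction $t\,\pa_x\psi\,\pa_x\om_L$, along with its analogue for $\theta_L$. Without walls such terms are controlled by bounded Fourier multipliers that are monotone along the flow. This idea goes back to Alinhac's ghost weight \cite{Al}; see \cite{BVW} for Couette flow, and \cite{WZ1,LLZ} for multipliers adapted to the reaction. In a channel, other tools have taken their place: resolvent estimates \cite{CLWZ}, a singular integral operator \cite{BHIW}, and decompositions in time \cite{CLM,CJLM}.

We observe that the whole-line multipliers still work after the solution is multiplied by a cut-off $\rho$ at distance $(\nu/|k|)^{1/3}$ from the walls, the scale familiar from \cite{CLWZ}. The part that is cut away is controlled by the dissipation. The reaction is a product of two functions vanishing on the walls, so it can be divided by $\rho$ at no cost. The result is Proposition \ref{key}, a viscous counterpart of the inviscid estimate \cite[Lemma 2.1]{CLM} that is uniform in the length of the time interval. It gains a full horizontal derivative on $\psi$. This pays for the extra third of a derivative that the temperature must carry, as in \cite{DWZ,CJLM}.

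\smallskip\noindent\textbf{\emph{Decay.}} The weight $\cD^s$ never enters the nonlinear estimates. The errors are smaller than the main term by a power of $\nu$ and decay like $e^{-\nu t}$, so the weight can be inserted at the end.

\medskip\noindent\textbf{Notations.} Constants in $\lesssim$ are independent of $\nu$, $\e\in(0,1]$, frequencies and time intervals. We write $f_k(y)=\int e^{-ikx}f\,dx$, $\jb k=(1+k^2)^{1/2}$, $\na_k=(\pa_y,k)$, $\Delta_k=\pa_y^2-k^2$, and $f'=\pa_yf$. The norms $\|\cdot\|_2$, $\|\cdot\|_\infty$ are taken over all the variables of the function other than time, and the first exponent in $L^pL^q$ refers to time. We set
\[
\tau=1+t,\qquad r=\e\nu^{\frac23}(1+|\ln\nu|)^2,\qquad \Lambda(k)=(\nu^{\frac12}+|k|)^{\frac13},
\]
and regard $\Lambda$ also as a multiplier in $x$. Note that $\cM(k)^2\approx|k|\jb k$. Poincar\'e's inequality $2\|f\|_2^2\le\|f'\|_2^2$ on $H^1_0(-1,1)$ is used freely. In particular it absorbs the term $-\nu$ of $\cL$ in energy estimates.

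For $\nu>0$, problem \eqref{sys} has a unique global solution in $C_tH^1_0\cap L^2_{t,loc}H^2\cap H^1_{t,loc}L^2$. This is standard: $\|\theta\|_2$ does not increase and $\frac d{dt}\|\om\|_2^2+\nu\|\na\om\|_2^2\le\nu^{-1}\|\theta\|_2^2$, so $u\in L^2_{t,loc}L^\infty$ and the $H^1$ norms stay finite. Only the estimates need proof.

\section{The approximate system (L)}\label{s:lin}

Let $e^{\nu t\Delta}$ be the Dirichlet heat semigroup, and define the profiles
\[
\tilde\om=e^{\nu t\Delta+\frac13\nu t^3\pa_x^2}(\om^{in}-\beta t\pa_x\theta^{in}),\qquad
\tilde\theta=e^{\nu t\Delta+\frac13\nu t^3\pa_x^2}\theta^{in}.
\]
Then $\om_L(t,x,y)=\tilde\om(t,x-ty,y)$ and $\theta_L(t,x,y)=\tilde\theta(t,x-ty,y)$ solve \eqref{L}. We have $\om_{L,k}=e^{-ikty}\tilde\om_k$ and $(\Gamma\om_L)_k=e^{-ikty}\tilde\om_k'$, and likewise for $\theta_L$. Put
\[
q(k)=\|\theta^{in}_k\|_{H^2_y},\qquad p(k)=\|\om_k^{in}\|_{H^2_y}+|k|^{\frac13}q(k),\qquad G(t,k)=e^{-2\nu t-\frac14\nu k^2t^3}.
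\]
By \eqref{norm} and the Cauchy--Schwarz inequality,
\begin{equation}\label{pq}
\|p\|_\infty+\|\jb k^2p\|_2+\|\jb k^3q\|_2+\int(|k|^{-\frac23}+|k|)\,p\,dk\lesssim\e\ka .
\end{equation}
On $H^2\cap H^1_0(-1,1)$ the operator $e^{\nu t\pa_y^2}$ has norm $\lesssim e^{-2\nu t}$. Since $\beta t|k|\le|k|^{1/3}(\nu k^2t^3)^{1/3}$, it follows that
\begin{equation}\label{prof}
\|\tilde\om_k\|_{H^2_y}\lesssim Gp,\qquad \|\tilde\theta_k\|_{H^2_y}\lesssim Gq .
\end{equation}

\begin{lemma}
The velocity $u_L$ satisfies
\begin{equation}\label{uL}
\|u^{(1)}_{L,k}\|_\infty\lesssim\frac{Gp}{\jb{k\tau}},\qquad
\|u^{(2)}_{L,k}\|_\infty\lesssim\frac{|k|Gp}{\jb{k\tau}^2}\le\frac{Gp}{\tau\jb{k\tau}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\tilde\om_k$ and $\phi=\Delta_k^{-1}(e^{-ikty}h)$. By \eqref{A2}, $\|\phi''\|_\infty+\jb k^2\|\phi\|_\infty\lesssim\|h\|_{H^2}$. For $\zeta\in L^1$ put $\varphi=\Delta_k^{-1}\zeta$, so that $\|\varphi\|_{W^{1,\infty}}\lesssim\|\varphi''\|_{L^1}\lesssim\|\zeta\|_{L^1}$. The product $h\varphi$ and its derivative vanish at $\pm1$. Two integrations by parts give
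\[
k^2t^2\Big|\int\phi\zeta\,dy\Big|=k^2t^2\Big|\int e^{-ikty}h\varphi\,dy\Big|\le\|(h\varphi)''\|_{L^1}\lesssim\|h\|_{H^2}\|\zeta\|_{L^1}.
\]
Hence $\|\phi\|_\infty\lesssim\jb{k\tau}^{-2}\|h\|_{H^2}$. Finally $\|\phi'\|_\infty^2\lesssim\|\phi\|_\infty\|\phi''\|_\infty$, because $\phi(\pm1)=0$. Now use \eqref{prof}.
\end{proof}

\begin{proposition}
For $f\in\{\om_L,\theta_L,\pa_x\theta_L\}$ and $t>0$,
\begin{gather}
\|(\pa_xf,\ \Gamma f,\ \tau^{-1}\pa_yf)\|_{L^2\cap L^\infty}\lesssim\e\ka e^{-2\nu t},\label{fL}\\
\|\pa_xu_L\|_\infty\lesssim\e\ka\tau^{-1},\qquad \|u_L^{(1)}\|_\infty\lesssim\e\ka t^{-1}.\label{uLinf}
\end{gather}
\end{proposition}

\begin{proof}
Estimate \eqref{fL} and the first bound in \eqref{uLinf} follow by integrating \eqref{prof} and \eqref{uL} in $k$, with the help of \eqref{pq}. For the last bound we argue in physical space, as in \cite{CJLM}. The function $u_L^{(1)}$ has mean zero in $y$, and $\pa_yu_L^{(1)}=\om_L+\pa_xu_L^{(2)}$. Therefore
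\[
|u_L^{(1)}|\le\int_{-1}^1|\tilde\om(t,x-ty,y)|\,dy+2\|\pa_xu_L^{(2)}\|_\infty\lesssim t^{-1}\|\tilde\om\|_{L^1_xH^2_y}+\e\ka\tau^{-1}.
\]
The symbol $\sgn(k)|k|^{2/3}e^{-k^2}$ lies in $H^1(\R)$, so its inverse Fourier transform is integrable. By scaling, $\beta t\pa_x|\pa_x|^{-1/3}e^{\nu t^3\pa_x^2/3}$ is a convolution with a kernel of $L^1$ norm $\lesssim\beta t(\nu t^3)^{-1/3}\le1$. Thus $\|\tilde\om\|_{L^1_xH^2_y}\lesssim E_0+F_0\lesssim\e\ka$.
\end{proof}

\begin{proposition}
The remainders satisfy
\begin{align}
\|(R_\om,R_\theta,\pa_xR_\theta)\|_{L^1L^2}+\|R_\theta\|_{L^1L^\infty}&\lesssim r\quad\text{on }[0,T_0],\label{Rs}\\
\|(R_{\om,k},\Lambda R_{\theta,k})\|_{L^2_kL^1_tL^2_y}&\lesssim r\quad\text{on }[0,\infty).\label{Rl}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: Quadratic terms.} By \eqref{uL} and \eqref{pq}, for $j=0,1$,
\[
\|\pa_x^ju_L^{(1)}\|_\infty+\tau\|\pa_x^ju_L^{(2)}\|_\infty\lesssim\int\frac{\jb k}{\jb{k\tau}}\,p\,dk\lesssim\e\ka\frac{\ln(1+\tau)}{\tau}.
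\]
By \eqref{fL}, the functions $u_L\cdot\na\om_L$, $u_L\cdot\na\theta_L$ and $\pa_x(u_L\cdot\na\theta_L)$ are then bounded in $L^2\cap L^\infty$ by $C\e^2\ka^2\tau^{-1}\ln(1+\tau)e^{-2\nu t}$. After multiplication by $e^{\nu t}$, this has integral $\lesssim r$ over $[0,\infty)$. That suffices for both estimates, by Minkowski's inequality and $\Lambda\lesssim\jb k$.

\textbf{Step 2: Viscous terms.} By \eqref{pq} and \eqref{prof}, their contribution to \eqref{Rs} is $\lesssim\nu T_0^2\e\ka=\e\nu\le r$. For \eqref{Rl} we use
\[
\int_0^\infty\nu t|k|e^{\nu t}G\,dt\lesssim\min\{\ka|k|^{-\frac13},|k|/\nu\}\lesssim\ka(\nu+|k|)^{-\frac13},\qquad \Lambda q\le(1+\nu^{\frac16}|k|^{-\frac13})p .
\]
The contribution is therefore at most a constant times
\[
\ka\||k|^{-\frac13}p\|_2+\ka\nu^{\frac16}\big\|(\nu+|k|)^{-\frac13}|k|^{-\frac13}\big\|_2\|p\|_\infty\lesssim\e\ka^2\le r.\qedhere
\]
\end{proof}

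\section{A space-time estimate for the linearized equation}\label{s:pre}

Fix $k\ne0$ and a finite time interval $[t_0,t_1]$. Let $\cL_k=\pa_t+iky-\nu\Delta_k-\nu$ and
\[
\lambda_k=\ka|k|^{\frac23}+\nu k^2\ \ge\ (\ka|k|^{\frac23})^{\frac34}(\nu k^2)^{\frac14}=\nu^{\frac12}|k| .
\]
For functions of $(t,y)$ define
\[
\|f\|_{X_k}=\|f\|_{L^\infty L^2}+\nu^{\frac12}\|\na_kf\|_{L^2L^2}+\lambda_k^{\frac12}\|f\|_{L^2L^2}+\cM(k)\|\na_k\Delta_k^{-1}f\|_{L^2L^2}.
\]

\begin{proposition}\label{key}
Let $l\neq k$, and let $f$ be a strong solution of
\[
\cL_kf=g:=g_1+g_2+e^{-ilty}\varphi h,
\]
where $f$, $\varphi$ and $h$ vanish at $y=\pm1$. Then $\|f\|_{X_k}\lesssim\|f(t_0)\|_2+\mathcal F$, where
\[
\mathcal F=\|g_1\|_{L^1L^2}+\lambda_k^{-\frac12}\|g_2\|_{L^2L^2}+\frac{\|\na_{k-l}\varphi\|_{L^2L^2}\|h'\|_{L^\infty L^\infty}}{\cM(k-l)}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The cut-off and the multiplier.} Put
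\[
\delta=\Big(\frac{\nu}{\nu+|k|}\Big)^{\frac13},\qquad d(y)=1-|y|,\qquad \rho=\min\{1,d/\delta\},\qquad S=\{d<\delta\},
\]
and extend $\Phi=\rho f$ by zero to $\R$. From $|f|\le d^{1/2}\|f'\|_2$ we get
\begin{equation}\label{layer}
\|f\|_{L^2(S)}\le\delta\|f'\|_2,\qquad \|f\|_{L^1(S)}\lesssim\delta^{\frac32}\|f'\|_2,\qquad \|\Phi'\|_2\le2\|f'\|_2 .
\end{equation}
Let $\hat\Phi(\eta)$ be the unitary Fourier transform in $y$. For $j\ne k$ and $\mu>0$ set
\[
m_{j,\mu}(t,\eta)=\sgn(k-j)\arctan\frac{\eta+jt}{\mu},\qquad
N_{j,\mu}^2=\int_\R\frac{|\hat\Phi(\eta)|^2}{\mu^2+(\eta+jt)^2}\,d\eta .
\]
Thus $N_{j,\mu}$ is the norm of $e^{ijty}\Phi$ dual to $\|\na_\mu\cdot\|_{L^2(\R)}$, and
\[
(\pa_t-k\pa_\eta)m_{j,\mu}=-\frac{|k-j|\,\mu}{\mu^2+(\eta+jt)^2}.
\]
We use the sum of three such symbols, with its associated quadratic form:
\begin{gather*}
m=m_{0,1/\delta}+m_{0,\jb k}+m_{l,\jb{k-l}},\\
K=|k|\delta^{-1}N_{0,1/\delta}^2+|k|\jb kN_{0,\jb k}^2+|k-l|\jb{k-l}N_{l,\jb{k-l}}^2 .
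\end{gather*}
Note that $|m|\le3\pi/2$; we write $m\Phi$ for the function with transform $m\hat\Phi$. The operator $\pa_t+iky$ commutes with $\rho$ and becomes $\pa_t-k\pa_\eta$ on the Fourier side. Hence
\begin{equation}\label{id}
\frac d{dt}\jb{m\Phi,\Phi}+K=2\re\jb{\nu\Delta_kf+\nu f+g,\ \rho\,m\Phi}.
\end{equation}
Define $P=\|f\|_{L^\infty L^2}+\nu^{1/2}\|\na_kf\|_{L^2L^2}$ and $Q=(\int K\,dt)^{1/2}$.

\textbf{Step 2: Enhanced dissipation and inviscid damping.} We have $\nu\delta^{-2}=(\nu+|k|)\delta$ and $|k|\delta^3\le\nu$. Moreover $\|\Phi\|_2^2\le\delta^{-2}N_{0,1/\delta}^2+\delta^2\|\Phi'\|_2^2$. So \eqref{layer} gives
\[
\nu\delta^{-2}\|f\|_2^2\lesssim(\nu+|k|)\delta\|\Phi\|_2^2+\nu\|f'\|_2^2\lesssim K+\nu\|f'\|_2^2 .
\]
Next let $\phi=\Delta_k^{-1}f$. By \eqref{A1} and \eqref{layer},
\begin{align*}
\|\na_k\phi\|_2^2=|\jb{\phi,f}|&\le\|\na_{\jb k}\phi\|_2N_{0,\jb k}+\|\phi\|_\infty\|f\|_{L^1(S)}\\
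&\lesssim\|\na_k\phi\|_2\big(N_{0,\jb k}+\jb k^{-\frac12}\delta^{\frac32}\|f'\|_2\big).
\end{align*}
Hence $|k|\jb k\|\na_k\phi\|_2^2\lesssim K+\nu\|f'\|_2^2$. Since $\nu\delta^{-2}\ge\ka|k|^{2/3}$, these two bounds show that
\begin{equation}\label{PQ}
\|f\|_{X_k}+\nu^{\frac12}\delta^{-1}\|f\|_{L^2L^2}\lesssim P+Q .
\end{equation}

\textbf{Step 3: The forcing.} We claim that
\begin{equation}\label{force}
\int\big(|\jb{g,f}|+|\jb{g,\rho\,m\Phi}|\big)\,dt\lesssim\mathcal F\,(P+Q).
\end{equation}
For $g_1$ and $g_2$ this follows from $\|\rho\,m\Phi\|_2\lesssim\|f\|_2$ and \eqref{PQ}. For the third term the two pairings are
\[
\jb{\rho^{-1}\varphi h,\ e^{ilty}\Phi}\qquad\text{and}\qquad\jb{\rho\varphi h,\ e^{ilty}m\Phi}.
\]
Since $|h|\le d\|h'\|_\infty$, $d\le\rho\le1$ and $|\rho'|\le\rho/d$, we have
\[
|\rho^{\pm1}h|\le\|h'\|_\infty,\qquad |(\rho^{\pm1}h)'|\le2\|h'\|_\infty/d .
\]
Hardy's inequality $\|\varphi/d\|_2\le2\|\varphi'\|_2$ now shows that $\rho^{\pm1}\varphi h\in H^1_0(-1,1)$, with
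\[
\|\na_{\jb{k-l}}(\rho^{\pm1}\varphi h)\|_2\lesssim\|h'\|_\infty\|\na_{k-l}\varphi\|_2 .
\]
So both pairings are $\lesssim\|h'\|_\infty\|\na_{k-l}\varphi\|_2N_{l,\jb{k-l}}$. As $\cM(k-l)N_{l,\jb{k-l}}\lesssim K^{1/2}$, this proves \eqref{force}.

\textbf{Step 4: Conclusion.} The usual energy identity and \eqref{force} give
\[
P^2\lesssim\|f(t_0)\|_2^2+\mathcal F(P+Q).
\]
The function $\rho\,m\Phi$ vanishes at $\pm1$, and $\|(\rho\,m\Phi)'\|_2\lesssim\|f'\|_2+\delta^{-1}\|f\|_2$ by \eqref{layer}. After one integration by parts, \eqref{PQ} bounds the time integral of the viscous terms in \eqref{id} by $CP(P+Q)$. Integrating \eqref{id} therefore yields
\[
Q^2\lesssim P(P+Q)+\mathcal F(P+Q),\qquad\text{and so}\qquad Q^2\lesssim P^2+\mathcal F(P+Q).
\]
Altogether $P+Q\lesssim\|f(t_0)\|_2+\mathcal F$, and \eqref{PQ} completes the proof.
\end{proof}

\section{\texorpdfstring{The error system (E) for $t\le\nu^{-1/6}$}{The error system (E) for short times}}\label{s:short}

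In this section time norms are taken over $[0,T]$ with $T\le T_0$, and we write $\|f\|_W=\|f\|_{L^\infty L^2}+\nu^{1/2}\|\na f\|_{L^2L^2}$.

\begin{proposition}\label{short}
If $\e$ is small enough, then for all $T\le T_0$,
\[
Z:=\|w\|_W+\|\vt\|_W+\nu^{\frac16}\|\pa_x\vt\|_W\lesssim r .
\]
In particular,
\begin{equation}\label{T0}
\|w(T_0)\|_2+\|\Lambda\vt(T_0)\|_2\lesssim\nu^{-\frac1{18}}r\lesssim\e\nu^{\frac35}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Energy estimates.} Suppose that $\cL f+u\cdot\na f=g+\dv H$ with zero initial and boundary values. Since $\dv u=0$,
\[
\|f\|_W\lesssim\|g\|_{L^1L^2}+\nu^{-\frac12}\|H\|_{L^2L^2}.
\]
By \eqref{A1}, $\|v\|_2+\|\pa_xv\|_2\lesssim\|w\|_2$. So \eqref{fL} bounds the $L^1L^2$ norms of $v\cdot\na\om_L$, $v\cdot\na\theta_L$ and $\pa_x(v\cdot\na\theta_L)$ by $C\e\ka T_0^2Z=C\e Z$. Using \eqref{Rs} and $\beta T_0\le\nu^{1/6}$, we obtain
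\[
\|\vt\|_W\lesssim r+\e Z,\qquad \|w\|_W\lesssim r+\e Z+\nu^{\frac16}\|\pa_x\vt\|_W .
\]
The equation for $\pa_x\vt$ has the additional term $\dv(\vt\,\pa_xu)$. By \eqref{uLinf},
\[
\|\vt\,\pa_xu\|_{L^2L^2}\lesssim\e\ka Z+T_0^{\frac12}\|\vt\|_{L^\infty L^\infty}Z .
\]
Consequently
\[
\nu^{\frac16}\|\pa_x\vt\|_W\lesssim r+\e Z+\nu^{-\frac5{12}}\|\vt\|_{L^\infty L^\infty}Z .
\]

\textbf{Step 2: The maximum principle.} By \eqref{A1},
\[
\|v\|_\infty\lesssim\int\jb k^{-\frac12}\|w_k\|_2\,dk\lesssim\|w\|_2^{\frac12}\|\na w\|_2^{\frac12},
\]
so that $\|v\|_{L^1L^\infty}\lesssim T_0^{3/4}\nu^{-1/4}Z$. We apply the maximum principle to the second equation of \eqref{E}. Since $\nu T_0\le1$, estimates \eqref{fL} and \eqref{Rs} give
\[
\|\vt\|_{L^\infty L^\infty}\lesssim\|v\cdot\na\theta_L+R_\theta\|_{L^1L^\infty}\lesssim\e\ka T_0\|v\|_{L^1L^\infty}+r\lesssim\nu^{-\frac5{24}}Z+r .
\]

\textbf{Step 3: Conclusion.} We have shown that
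\[
Z\lesssim r+\e Z+\nu^{-\frac5{12}}rZ+\nu^{-\frac58}Z^2 .
\]
Here $r\lesssim\e\nu^{5/8}$, and $Z$ is continuous in $T$ and vanishes at $T=0$. A continuity argument gives $Z\lesssim r$ for small $\e$. Finally, \eqref{T0} follows from $\Lambda(k)\le\nu^{-1/18}(1+\nu^{1/6}|k|)$ and $\frac23-\frac1{18}>\frac35$.
\end{proof}

\section{\texorpdfstring{The error system (E) for $t>\nu^{-1/6}$}{The error system (E) for long times}}\label{s:long}

Time norms are now taken over $[T_0,T]$. Define $\|f\|_X=\big\|\|f_k\|_{X_k}\big\|_{L^2_k}$ and
\[
a(k)=\|w_k\|_{X_k},\qquad A=\|w\|_X=\|a\|_2,\qquad B=\|\Lambda\vt\|_X .
\]
Let $\cL^{-1}g$ be the solution of $\cL f=g$ that vanishes on the walls and at time $T_0$. The operator $\cL^{-1}$ commutes with multipliers in $x$, and Proposition \ref{key} gives
\begin{equation}\label{lin}
\|\cL^{-1}g\|_X\lesssim\|g_k\|_{L^2_kL^1_tL^2_y}\lesssim\|g\|_{L^1L^2},\qquad
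\|\cL^{-1}g\|_X\lesssim\|\lambda_k^{-\frac12}g_k\|_{L^2_{k,t,y}} .
\end{equation}
In all convolution integrals below, $n=k-l$.

\subsection{The reaction terms}

\begin{lemma}\label{react}
We have $\|\cL^{-1}(v\cdot\na\om_L)\|_X+\|\Lambda\cL^{-1}(v\cdot\na\theta_L)\|_X\lesssim\e A$.
\end{lemma}

\begin{proof}
As in \cite{WZ2,CLM}, write $v\cdot\na\om_L=v^{(1)}\pa_x\om_L+v^{(2)}\Gamma\om_L+t\pa_x\psi\,\pa_x\om_L$. Its $k$-th mode is
\[
\frac1{2\pi}\int e^{-ilty}\Big(v_n^{(1)}\,il\tilde\om_l+v^{(2)}_n\,\tilde\om_l'-(n\psi_n)(tl\tilde\om_l)\Big)\,dl .
\]
For each $l$ we apply Proposition \ref{key}, taking the first two terms as $g_1$, and $\varphi=-n\psi_n$, $h=tl\tilde\om_l$. By \eqref{A1} and the definition of $X_n$,
\[
\|v_n^{(1)}\|_{L^\infty L^2}+\|v_n^{(2)}\|_{L^2L^2}+\frac{|n|\,\|\na_n\psi_n\|_{L^2L^2}}{\cM(n)}\lesssim\frac{a(n)}{\jb n}.
\]
By \eqref{prof}, the three corresponding factors from the profile satisfy
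\[
\|l\tilde\om_l\|_{L^1L^\infty}+\|\tilde\om_l'\|_{L^2L^\infty}+\|tl\tilde\om_l'\|_{L^\infty L^\infty}\lesssim\ka^{-1}(|l|^{\frac13}+|l|^{-\frac13})\,p(l).
\]
Linearity and Minkowski's inequality in $l$ then give
\[
\|(\cL^{-1}(v\cdot\na\om_L))_k\|_{X_k}\lesssim\ka^{-1}\int\frac{a(n)}{\jb n}\,(|l|^{\frac13}+|l|^{-\frac13})\,p(l)\,dl .
\]
The same bound holds for $\theta_L$, with $q(l)\le|l|^{-1/3}p(l)$ in place of $p(l)$. Moreover $\Lambda(k)\lesssim\jb n(1+|l|^{1/3})$. By Young's inequality and \eqref{pq}, both norms in the lemma are
\[
\lesssim\ka^{-1}A\int(|l|^{\frac13}+|l|^{-\frac23})\,p(l)\,dl\lesssim\e A.\qedhere
\]
\end{proof}

\subsection{The transport terms}

\begin{lemma}\label{transp}
Let $(\Lambda_*,f)$ be $(1,w)$ or $(\Lambda,\vt)$. Then
\[
\|\Lambda_*\cL^{-1}(u\cdot\na f)\|_X\lesssim(\e+\nu^{-\frac7{12}}A)\,\|\Lambda_*f\|_X .
\]
\end{lemma}

\begin{proof}
The ratio $\xi=\Lambda_*(k)/\Lambda_*(l)$ satisfies $|\xi^3-1|\le|n/l|$. Therefore
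\begin{equation}\label{ratio}
\xi\le2+\mathbf 1_{|l|\le|n|}|n/l|^{\frac13},\qquad |\xi-1|\le|\xi^{\frac32}-1|\le|n/l|^{\frac12}.
\end{equation}
We split $u=U+(u_L^{(1)},0)$, where $U=e^{-\nu t}v+(0,u_L^{(2)})$.

\textbf{Step 1: The term $U\cdot\na f$.} Let $\sigma(n)=\|U_n\|_{L^2L^\infty}$. By \eqref{A1},
\[
\|v_n\|_{L^2L^\infty}^2\lesssim\|v_n\|_{L^2L^2}\|w_n\|_{L^2L^2}\le\cM(n)^{-1}\lambda_n^{-\frac12}a(n)^2 .
\]
By \eqref{uL}, $\|u^{(2)}_{L,n}\|_\infty\lesssim|n|^{-1/2}\tau^{-3/2}p(n)$. Hence
\[
\sigma(n)\lesssim\nu^{-\frac1{12}}|n|^{-\frac5{12}}\jb n^{-\frac14}a(n)+T_0^{-1}|n|^{-\frac12}p(n).
\]
The function $|n|^{-5/12}\jb n^{-1/4}$ is square integrable and at most $|n|^{-1/2}$. With \eqref{pq} this gives
\begin{equation}\label{sigma}
\|\sigma\|_{L^1}+\||n|^{\frac12}\sigma\|_2\lesssim\nu^{-\frac1{12}}A+\e\nu^{\frac12}.
\end{equation}
Put $b(l)=\Lambda_*(l)\|f_l\|_{X_l}$. By \eqref{ratio},
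\[
\Lambda_*(k)\|(U\cdot\na f)_k\|_{L^1L^2}\lesssim\nu^{-\frac12}\int\big(1+\mathbf 1_{|l|\le|n|}|n/l|^{\frac13}\big)\sigma(n)b(l)\,dl .
\]
The first part of the integral has $L^2_k$ norm at most $\|\sigma\|_{L^1}\|b\|_2$. We test the second part against $0\le z\in L^2_k$. Since $\int_{|l|\le|n|}|n/l|^{2/3}dl=6|n|$, the Cauchy--Schwarz inequality in $l$ and then in $n$ bounds the result by
\[
C\int|n|^{\frac12}\sigma(n)\,\|b\,z(\cdot+n)\|_2\,dn\le C\||n|^{\frac12}\sigma\|_2\|b\|_2\|z\|_2 .
\]
By \eqref{sigma} and \eqref{lin}, the contribution of $U$ has the required bound.

\textbf{Step 2: The term $u_L^{(1)}\pa_xf$.} Let $g=\pa_x|\pa_x|^{-1/2}\Lambda_*f$. Since $\lambda_k\ge\nu^{1/2}|k|$, we have $\|g\|_{L^2L^2}\lesssim\nu^{-1/4}\|\Lambda_*f\|_X$. Write
\[
\Lambda_*(u_L^{(1)}\pa_xf)=|\pa_x|^{\frac12}(u_L^{(1)}g)+J .
\]
By \eqref{lin} and \eqref{uLinf}, the first term contributes at most a constant times
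\[
\nu^{-\frac14}\|u_L^{(1)}\|_{L^\infty L^\infty}\|g\|_{L^2L^2}\lesssim\nu^{-\frac12}\e\ka T_0^{-1}\|\Lambda_*f\|_X=\e\|\Lambda_*f\|_X .
\]
The second term has modes $J_k=\frac1{2\pi}\int(\xi|l|^{1/2}-|k|^{1/2})u_{L,n}^{(1)}g_l\,dl$. By \eqref{ratio}, $\big|\xi|l|^{1/2}-|k|^{1/2}\big|\le2|n|^{1/2}$. So \eqref{uL} and \eqref{pq} give
\[
\|J\|_2\lesssim\|g\|_2\int|n|^{\frac12}\jb{n\tau}^{-1}p(n)\,dn\lesssim\e\ka\tau^{-1}\|g\|_2 .
\]
Thus $\|J\|_{L^1L^2}\lesssim\e\ka\nu^{-1/4}\|\Lambda_*f\|_X\le\e\|\Lambda_*f\|_X$, and \eqref{lin} applies again.
\end{proof}

\subsection{Closing the estimates}

\begin{proposition}\label{long}
If $\e$ is small enough, then $A+B\lesssim\e\nu^{3/5}$ for all $T\ge T_0$.
\end{proposition}

\begin{proof}
Since $\beta|k|/\lambda_k\le|k|^{1/3}\le\Lambda(k)$, the second estimate in \eqref{lin} gives
\[
\|\cL^{-1}(\beta\pa_x\vt)\|_X\lesssim B .
\]
By Proposition \ref{key}, \eqref{T0} and \eqref{Rl}, the data at $T_0$ and the remainders contribute $\lesssim\e\nu^{3/5}$. With Lemmas \ref{react} and \ref{transp}, the system \eqref{E} therefore yields
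\begin{align*}
A&\lesssim\e\nu^{\frac35}+\e A+\nu^{-\frac7{12}}A^2+B,\\
B&\lesssim\e\nu^{\frac35}+\e A+\e B+\nu^{-\frac7{12}}AB .
\end{align*}
Inserting the second line into the first, we find that $Y=A+B$ satisfies
\[
Y\le C_1\big(\e\nu^{\frac35}+\e Y+\nu^{-\frac7{12}}Y^2\big).
\]
For a strong solution $Y$ is finite and continuous in $T$. This follows by dominated convergence from
\[
\sup_t\|\Lambda_*f_k\|_2^2\le\|\Lambda_*f_k(T_0)\|_2^2+2\int\|\Lambda_*^2f_k\|_2\|\pa_tf_k\|_2\,dt,
\]
with $(\Lambda_*,f)$ as in Lemma \ref{transp}. By \eqref{T0} we may assume that $Y\le C_1\e\nu^{3/5}$ at $T=T_0$. Since $\frac35>\frac7{12}$, for small $\e$ the bound $Y\le3C_1\e\nu^{3/5}$ implies $Y\le2C_1\e\nu^{3/5}$. So the latter holds for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\e$ as in Propositions \ref{short} and \ref{long}, and recall that $|\na\Delta^{-1}\om|=|u|$. We use only that $0\le\cM_1(k)\lesssim\min\{1,|k|^{2/3}\}$.

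For the approximate solution, $\cD^sG\lesssim1$, because $\ka t|k|^{2/3}=(\nu k^2t^3)^{1/3}$. Also $\cM(k)^2\int_0^\infty\jb{k\tau}^{-2}dt\lesssim1$. So \eqref{prof} and \eqref{uL} give, on $[0,\infty)$,
\[
\|\cD^s(\om_L,\theta_L)\|_{L^\infty L^2}+\|\cD^s\cM u_L\|_{L^2L^2}\lesssim\|p\|_2+\|q\|_2\lesssim\e\ka .
\]

For the errors, on $[0,T_0]$ we have $\|\cM v\|_{L^2L^2}\lesssim T_0^{1/2}r\lesssim\e\nu^{1/2}$ by \eqref{A1} and Proposition \ref{short}. Since $\Lambda\ge\nu^{1/6}$ and $\frac35-\frac16=\frac{13}{30}$, Propositions \ref{short} and \ref{long} give, on $[0,\infty)$,
\[
\|(w,\vt)\|_{L^\infty L^2}+\|\cM v\|_{L^2L^2}\lesssim\e\nu^{\frac{13}{30}} .
\]
For $s\le\frac18$ the symbol of $e^{-\nu t}\cD^s$ is $\lesssim(1+\ka t)^{1/8}e^{-\nu t}\lesssim\nu^{-1/12}$. As $\frac{13}{30}-\frac1{12}>\frac13$, the errors $e^{-\nu t}(w,\vt,v)$ also contribute $\lesssim\e\ka$ to the weighted norms.

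Returning to the original temperature multiplies its bound by $\beta$, and $\beta\e\ka=F_0$. The theorem follows.
\end{proof}

\appendix
\section{Elliptic estimates}

\begin{lemma}
Let $\Delta_k\phi=f$ on $(-1,1)$ with $\phi(\pm1)=0$. Then
\begin{equation}\label{A1}
\begin{gathered}
\jb k\|\phi\|_2+\jb k^{\frac12}\|\phi\|_\infty\lesssim\|\na_k\phi\|_2,\qquad \jb k\|\na_k\phi\|_2\lesssim\|f\|_2,\\
\|\na_k\phi\|_\infty^2\lesssim\|\na_k\phi\|_2\|f\|_2,
\end{gathered}
\end{equation}
and
\begin{equation}\label{A2}
\jb k^2\|\phi\|_{L^j}+\|\phi''\|_{L^j}\lesssim\|f\|_{L^j},\qquad j=1,\infty .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\|f\|_2^2=\|\phi''\|_2^2+2k^2\|\phi'\|_2^2+k^4\|\phi\|_2^2$. Since $\phi'$ has mean zero, $\|\phi\|_{L^j}\lesssim\|\phi'\|_{L^j}\lesssim\|\phi''\|_{L^j}$ for $1\le j\le\infty$. These facts and $\|h\|_\infty^2\lesssim\|h\|_2\|h\|_{H^1}$ prove \eqref{A1}. By the maximum principle, the Dirichlet Green function of $-\Delta_k$ lies between $0$ and $e^{-|k||y-y'|}/(2|k|)$. Hence $k^2\|\phi\|_{L^j}\le\|f\|_{L^j}$, and $\phi''=f+k^2\phi$ gives \eqref{A2}.
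\end{proof}

\end{document}
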